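\documentclass[prd,amsmath,amssymb,nofootinbib]{revtex4}
\begin{document}

\title{\boldmath A tagged-neutron QCD sum rule and upper limits on $Z_b$ production in $e$-$h$ and ultraperipheral $h$-$h$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing predictions for $\gamma p\to Z_b n$ take the $Z_b\gamma\pi$ coupling from vector-meson dominance (VMD). We derive a QCD inequality for this reaction that needs neither VMD nor a model of the $Z_b$. At fixed neutron momentum, the exclusive cross section is one positive term in a calculable moment of bottom photoproduction. This bounds $d\sigma/dt$ at each $W$ and $t$, for any exchange mechanism. At the pion pole we obtain $\Gamma[Z_b(10610)\to\gamma\pi]+0.93\,\Gamma[Z_b(10650)\to\gamma\pi]<0.67$ keV, against 146 keV in VMD. This limit uses a hard gluon distribution in the pion and allows a factor of two for higher orders. With only the momentum sum rule as input, the limit is 63 keV. The peak cross section of the Regge model falls from 90 pb to below 1 pb. For an arbitrary mechanism, the same parton shapes and the neutron flux used at HERA give limits of 6 pb at $W=22$ GeV and 11 pb at $W=15$ GeV, where 2.9 nb has been predicted. Limits on the yields at the EIC, LHeC, FCC, RHIC and LHC follow.
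\end{abstract}

\maketitle

\section{Introduction}

Many candidates for exotic hadrons are now known, but few of them contain bottom quarks. The clearest are the charged states $Z_b(10610)$ and $Z_b(10650)$ found by Belle \cite{belle}. We call both $Z_b$ and use a prime for the heavier one when needed. They have been seen only in $e^+e^-$ annihilation, and a second production process would help to establish their nature.

Photoproduction at electron-ion colliders (EICs) and in ultraperipheral collisions (UPCs) has been proposed for this purpose. Wang {\it et al.} \cite{wang} used Reggeized pion exchange and found peak cross sections of 0.09 and 0.02 nb for $\gamma p\to Z_bn$ near $W=22$ GeV. The JPAC Collaboration found a few nb near threshold with fixed-spin exchange \cite{jpac1}, and later treated semi-inclusive production \cite{jpac2}. The recent predictions for nuclear targets \cite{paryev} are built on the JPAC results.

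All these works obtain the $Z_b\gamma\pi$ coupling from $Z_b\to\Upsilon(nS)\pi$ through vector-meson dominance (VMD). This is a long extrapolation. The pion energy is 0.25--1.1 GeV in the measured decays and 5.3 GeV in $Z_b\to\gamma\pi$. The resulting radiative width is about twice the total width of the $\Upsilon(1S)$, although the decay requires $b\bar b$ annihilation. VMD has been questioned for ordinary heavy quarkonia \cite{xu}, but we know of no published QCD constraint on $Z_b$ photoproduction.

In this work we derive such a constraint from three known ideas. Shifman, Vainshtein and Zakharov related moments of heavy-flavor photoproduction to the gluon distribution \cite{svz}. An inclusive quantity bounds each of its exclusive parts, as in the dispersive bounds on form factors \cite{bgl}. Hard processes with a detected target fragment factorize in terms of fracture functions \cite{tv,collins}.

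The new step is to take the moments {\it at fixed neutron momentum}. An untagged sum rule on the proton constrains only an energy integral, and it gives little weight to $W=22$ GeV. With the tag, the two-body reaction becomes a single line close to the $b\bar b$ threshold, whatever the value of $W$. The differential cross section is then bounded point by point.

Section II derives the inequalities, Sec.~III evaluates them, and Sec.~IV is a summary. All numbers were obtained by hand from the formulas given, and no event generator is used.

\section{Formalism}

\subsection{$Z_b$ photoproduction in the $\gamma p\to Z_bn$ reaction}

\subsubsection{Tagged cross section}

Consider $\gamma(q)\,p(P)\to X\,n(P')$, where $X$ is any state containing a $b\bar b$ pair, open or hidden. States are classified before the pair annihilates. With $\Delta=P-P'$, define
\begin{equation}
\nu=2q\cdot P=W^2-m_p^2,\qquad \xi=\frac{q\cdot\Delta}{q\cdot P},\qquad t=\Delta^2,\qquad s=\xi\nu=M_X^2-t .
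\end{equation}
Neglecting the nucleon mass difference, $t=-(p_T^2+\xi^2m_p^2)/(1-\xi)$, where $p_T$ is the transverse momentum of the neutron. This relation does not contain $W$. We may therefore hold $\xi$ and $t$ fixed and vary $s$ by changing the photon energy.

Let $\sigma_{\rm tag}(s;\xi,t)=d\sigma(\gamma p\to Xn)/d\xi\,dt$. A narrow state of mass $M_Z$ contributes to it the term
\begin{equation}
\frac{d\sigma_Z}{dt}\,\delta\Big(\xi-\frac{s_Z}{\nu}\Big)
=\frac{s_Z}{\xi}\,\frac{d\sigma_Z}{dt}\,\delta(s-s_Z),\qquad s_Z=M_Z^2-t .
\end{equation}
All other final states give nonnegative terms. For $N\ge2$ it follows that
\begin{equation}
\frac{s_Z^{1-N}}{\xi}\,\frac{d\sigma_Z}{dt}\bigg|_{\nu=s_Z/\xi}\le\int\frac{ds}{s^N}\,\sigma_{\rm tag}(s;\xi,t).
\label{pos}
\end{equation}

The narrow-width form is only a convenience. Since $s^{-N}$ decreases, the whole yield $\int^{s_*}ds\,\sigma_{\rm tag}$ below any $s_*$ is at most $s_*^N$ times the right side. Including everything up to $M_X=10.70$ GeV weakens our limits by at most 15\%. They thus apply equally to resonances, virtual states and kinematic peaks, and they allow for interference with a background.

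\subsubsection{Moment sum rule}

The dynamical input is leading-power collinear factorization,
\begin{equation}
\sigma_{\rm tag}(s;\xi,t)=\sum_{i,j}\int_0^1dz\int_0^1dx\;f_{i/\gamma}(z)\,F_j(x;\xi,t)\,\hat\sigma_{ij}(zxs).
\label{fact}
\end{equation}
The fracture function $F_j$ is the density of partons $j$ with momentum $x\Delta$ in events with the tagged neutron. It obeys the ordinary DGLAP equations. The direct term has $f_{\gamma/\gamma}=\delta(1-z)$ and is covered by the proof in Ref.~\cite{collins}. For the smaller resolved-photon term, Eq.~(\ref{fact}) neglects rescattering of the neutron.

Write $h(N)=\int_0^1dx\,x^{N-1}h(x)$ for any distribution $h$, and define
\begin{equation}
f(\xi,t)=\sum_jF_j(2;\xi,t),\qquad a_j(N)=F_j(N;\xi,t)/f(\xi,t).
\end{equation}
The flux $f$ is independent of the scale because the evolution conserves momentum. Its definition does not refer to any exchanged particle. The substitution $\hat s=zxs$ separates the three integrals in the moment of Eq.~(\ref{fact}):
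\begin{equation}
M^{2N}\!\int\frac{ds}{s^N}\,\sigma_{\rm tag}=f(\xi,t)\,I_N,\qquad
I_N=M^{2N}\sum_{i,j}f_{i/\gamma}(N)\,a_j(N)\int\frac{d\hat s}{\hat s^N}\,\hat\sigma_{ij}(\hat s),
\label{mom}
\end{equation}
where $M=10.607$ GeV. Combining Eqs.~(\ref{pos}) and (\ref{mom}) gives our main inequality,
\begin{equation}
\boxed{\;\frac{d\sigma}{dt}(\gamma p\to Z_bn)\le\frac{\xi f(\xi,t)}{M^2}\Big(\frac{s_Z}{M^2}\Big)^{N-1}I_N,\qquad \xi=\frac{M_Z^2-t}{W^2-m_p^2}\;}
\label{main}
\end{equation}
In an untagged moment the same cross section would carry an extra weight $\xi^{N-1}$. This is $4\times10^{-5}$ for $N=8$ and $W=22$ GeV, which is why the tag is needed.

\subsubsection{Short-distance coefficients}

Let $m$ be the $b$-quark mass, $\rho=4m^2/\hat s$, $\beta=\sqrt{1-\rho}$ and $L=\ln[(1+\beta)/(1-\beta)]$. The Born cross sections for $b\bar b$ production are \cite{born}
\begin{equation}
\hat\sigma_{\gamma g}=\frac{2\pi\alpha\alpha_s}{9\hat s}\Big[\Big(1+\rho-\frac{\rho^2}{2}\Big)L-\beta(1+\rho)\Big],\qquad
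\hat\sigma_{q\bar q}=\frac{8\pi\alpha_s^2}{27\hat s}\,\beta\Big(1+\frac\rho2\Big).
\end{equation}
We change variables with $d\hat s/\hat s^{N+1}=(4m^2)^{-N}\rho^{N-1}d\rho$. Let $b_k=\int_0^1\rho^{k-1}\beta\,d\rho=B(k,3/2)$, so that $b_{k+1}=2k\,b_k/(2k+3)$. Since $dL/d\rho=-1/(\rho\beta)$, integration by parts gives $\int_0^1\rho^{k-1}L\,d\rho=(2k+1)b_k/k$. The two $\rho$ integrals are then
\begin{eqnarray}
c_N&=&\frac{2N+1}{N}b_N+\frac{2N+3}{N+1}b_{N+1}-\frac{2N+5}{2(N+2)}b_{N+2}-b_N-b_{N+1}\nonumber\\
&=&b_N\Big[\frac{N+1}{N}+\frac{2N}{(N+1)(N+2)}\Big],\\
d_N&=&b_N+\tfrac12b_{N+1}=\frac{3(N+1)}{2N+3}\,b_N .
\end{eqnarray}

We overestimate the resolved term by giving every quark in the photon the $u$-quark density. For this density we take the pointlike form
\begin{equation}
u_\gamma(N)=\frac{2\alpha}{3\pi}\,k_N\,\ell,\qquad k_N=\frac{N^2+N+2}{N(N+1)(N+2)},
\end{equation}
with $\ell=\ln[m^2/(0.34\ {\rm GeV})^2]=5$. The low cutoff leaves room for the hadronic component, and the softening caused by gluon emission is ignored. With $a_q$ the sum over quarks and antiquarks and $r=M^2/4m^2$, the leading-order moment is
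\begin{equation}
I_N^{(0)}=D_N\,a_g(N)+R_N\,a_q(N),\qquad
D_N=\frac{2\pi\alpha\alpha_s}{9}\,r^Nc_N,\qquad
R_N=\frac{8\pi\alpha_s^2}{27}\,r^Nd_N\,u_\gamma(N).
\label{LO}
\end{equation}
We use $N=4,6,8$. For these moments the resolved $gg$ term would be below 4\% of the direct term even if the photon contained as many gluons as $u$ quarks, so we omit it.

The parton moments are specified at $\mu_0=2$ GeV. They are evolved to $\mu=m$ by $a_i(m)=\sum_jE_{ij}a_j(\mu_0)$, with $E=e^{\tau P}$ and $\tau=\frac{6}{25}\ln[\alpha_s(\mu_0)/\alpha_s(m)]$. For four flavors, and with $S_k=\sum_{j=1}^Nj^{-k}$,
\begin{eqnarray}
&&P_{qq}=\frac43\Big[\frac32+\frac1{N(N+1)}-2S_1\Big],\qquad P_{qg}=4k_N,\qquad P_{gq}=\frac43\,\frac{N+2}{N-1}\,k_N,\nonumber\\
&&P_{gg}=6\Big[\frac1{N(N-1)}+\frac1{(N+1)(N+2)}-S_1\Big]+\frac{25}{6}.
\end{eqnarray}

\subsubsection{Pion pole}

The vertex used in Refs.~\cite{wang,jpac1} is $(g/M_Z)\,\epsilon_Z^*\cdot V$, where $V^\mu=(q\cdot\Delta)\epsilon^\mu-(\epsilon\cdot\Delta)q^\mu$. This is the only gauge-invariant structure for a real photon. Since $V\cdot(q+\Delta)=0$ and $V^2=-(q\cdot\Delta)^2$, its square summed over polarizations is $g^2s_Z^2/2M_Z^2$. Neglecting $m_\pi^2/M_Z^2$, we obtain
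\begin{equation}
\Gamma(Z_b\to\gamma\pi)=\frac{g^2M_Z}{96\pi},\qquad
\sigma(\gamma\pi\to Z_b)=\frac{\pi g^2}{4}\,\delta(s-M_Z^2).
\label{width}
\end{equation}
The pion-exchange cross section takes the Sullivan form \cite{sullivan}
\begin{equation}
\frac{d\sigma_Z}{dt}=\frac{\xi f_\pi}{M_Z^2}\,\frac{\pi g^2}{4},\qquad
f_\pi=\frac{g_{\pi NN}^2}{8\pi^2}\,\frac{-t\,\xi}{(t-m_\pi^2)^2}\,G^2(\xi,t),
\label{ope}
\end{equation}
where $G$ collects the form factors and any Regge factor. Comparison with Eq.~(\ref{main}) shows that $I_N$ limits $\pi g^2/4$.

To obtain this limit without a continuation in $t$, we apply the same argument to $\gamma\pi^+\to X$ on a real pion. There is now no tag, and the $a_j$ are the ordinary moments of the pion. Both $Z_b$ states contribute to the moment, so Eq.~(\ref{width}) gives $\sum_Z(\pi g_Z^2/4)(M/M_Z)^{2N}\le I_N^\pi$. In terms of the two radiative widths,
\begin{equation}
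\boxed{\;\Gamma+\Big(\frac{M}{M'}\Big)^{2N+1}\Gamma'\le\frac{M}{24\pi^2}\,I_N^\pi\;}
\label{pole}
\end{equation}
Here $M'=10.652$ GeV, and the coefficient of $\Gamma'$ is at least 0.93 for $N\le8$.

$G$ parity sharpens this limit. The pion has $G=-1$ and the $Z_b$ has $G=+1$, so only the isoscalar current connects them. We may therefore write the sum rule for that current alone. The left side is unchanged, while the $u$ and $d$ charges both become $1/6$. Neglecting the strange and charm sea at large $x$,
\begin{equation}
I_N^{\pi(0)}=D_N\,a_g(N)+\tfrac1{16}R_N\,a_q(N).
\end{equation}

\subsubsection{Higher orders}

For even $N$, the direct part of the pion moment is a Taylor coefficient of the forward Compton amplitude at zero photon energy. It has a local expansion in $1/m^2$ \cite{svz}. Quark-hadron duality at the $Z_b$ mass is therefore not assumed. We estimate the relative power corrections as $(N\Lambda/2m)^2$, which is 0.06--0.23 for $\Lambda=0.5$ GeV.

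The largest radiative corrections come from the partonic threshold, where the pair is in the color-octet ${}^1S_0$ state. The soft and virtual terms for this state follow from Eq.~(62) and Table~1 of Ref.~\cite{mmp}:
\begin{equation}
\frac{\alpha_s}{\pi}\bigg\{A_0\,\delta(1-w)+6\Big[\frac{\ln(1-w)}{1-w}\Big]_++3\Big(\ln\frac{4m^2}{\mu^2}-1\Big)\Big[\frac1{1-w}\Big]_+\bigg\}.
\end{equation}
Here $w=M_{b\bar b}^2/\hat s$ and $A_0=\frac43(\frac{\pi^2}4-5)+3(\frac52-\frac{\pi^2}{12})=1.66$. We drop the Coulomb term, which is repulsive and would lower the limit.

Up to terms that vanish at large $N$, the two plus distributions have moments $(S_1^2+S_2)/2$ and $-S_1$. Converting $m^{-2N}$ from the pole mass to the $\overline{\rm MS}$ mass adds $-8N\alpha_s/3\pi$. At $\mu=m$ the correction factor is thus
\begin{equation}
K_N\simeq1+\frac{\alpha_s}{\pi}\Big\{3\big[S_1^2+S_2-(\ln4-1)S_1\big]+A_0-\frac{8N}3\Big\}.
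\end{equation}
It lies between 1.28 and 1.42 for our moments. The $\gamma q$ channel enters with the logarithm $\ln4-2S_1$, which is negative.

In every limit below we set
\begin{equation}
I_N=2I_N^{(0)},\qquad I_N^\pi=2I_N^{\pi(0)} .
\label{allow}
\end{equation}
The factor of two exceeds the estimated radiative and power corrections combined. It is an error allowance, not a proven bound on the omitted terms.

\subsection{$Z_b$ production in EICs and UPCs}

For quasi-real photons the collider cross section is $\sigma=\int(d\nu/\nu)\,\Phi(y)\,\sigma_Z(\nu)$. Here $y=\nu/S$, $S$ is the squared $ep$ or nucleon-nucleon energy, and $\Phi$ is the number of photons per unit $\ln y$. Because $\xi\le1$, only $y\ge y_0=M^2/S$ contributes. In this range the standard fluxes \cite{flux} satisfy $\Phi(y)\le\Phi_0$, with
\begin{equation}
\Phi_0^{e}=\frac\alpha\pi\ln\frac{Q^2_{\max}}{m_e^2y_0^2},\qquad
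\Phi_0^{A}=\frac{2Z^2\alpha}{\pi}\int_{y_0m_pb_{\min}}^\infty du\,uK_1^2(u)
\end{equation}
for an electron and for a nucleus of charge $Z$. In the last formula $K_1$ is the modified Bessel function.

At fixed $t$ we have $|d\nu/\nu|=|d\xi/\xi|$. Integrating Eq.~(\ref{main}) for the $Z_b(10610)$ then gives
\begin{equation}
\sigma\le\Phi_0\,\frac{I_N}{M^2}\int d\xi\,dt\,f(\xi,t).
\label{coll}
\end{equation}
Here and below we drop the factor $(1+|t|/M^2)^{N-1}$. It changes the integrated limits by about 5\% or less.

\section{Numerical results}

\subsection{Photoproduction of $Z_b$}

We take $m=\overline m_b(\overline m_b)=4.183$ GeV, $\alpha_s(m)=0.225$ and $\alpha_s(\mu_0)=0.30$ \cite{pdg}. Then $r=1.6075$, $\tau=0.0690$ and $M/24\pi^2=44.8$ MeV. The gluon and total quark densities at $\mu_0$ are written as
\begin{equation}
xg(x)=A(C+1)(1-x)^C,\qquad q(x)=3(1-x),
\end{equation}
so that $a_g(N)=A(C+1)B(N-1,C+1)$ and $a_q(N)=3/[N(N+1)]$.

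A global fit including lattice data gives a gluon momentum fraction of $0.43(4)$ in the pion at 2 GeV \cite{jam}. The xFitter analysis finds $A=0.23$ and $C=3\pm1$ at $\mu^2=1.9$ GeV$^2$ \cite{xfitter}. We call $(A,C)=(0.43,3)$ the central set. Our quoted limits use the {\it hard set} $(0.5,2)$, which has much larger high moments. Our quark moments agree within 4\% with the xFitter valence moments at the lower scale of that fit, so they are also generous. Table~\ref{t1} lists the steps of the calculation.

\begin{table}[h]
\caption{Coefficients and moments. The last four rows refer to the hard set at $\mu=m$.}
\label{t1}
\begin{tabular}{lccc}
\hline\hline
 & $N=4$ & $N=6$ & $N=8$\\ \hline
$c_N$ & 0.1541 & 0.0785 & 0.0488\\
$d_N$ & 0.1385 & 0.0796 & 0.0532\\
$10^3D_N$ & 1.179 & 1.552 & 2.493\\
$10^5R_N$ & 6.19 & 6.56 & 8.90\\
$E_{gg},\ E_{gq}$ & 0.590, 0.0231 & 0.494, 0.0117 & 0.438, 0.0075\\
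$E_{qq},\ E_{qg}$ & 0.786, 0.035 & 0.733, 0.022 & 0.697, 0.016\\
$K_N$ & 1.42 & 1.38 & 1.28\\ \hline
$10^3a_g$ & 33.0 & 7.89 & 2.92\\
$10^3a_q$ & 120 & 52.7 & 29.1\\
$10^6I_N^{(0)}$ & 46.3 & 15.7 & 9.87\\
$10^6I_N^{\pi(0)}$ & 39.4 & 12.5 & 7.44\\
\hline\hline
\end{tabular}
\end{table}

For the hard set and $N=8$, Eqs.~(\ref{pole}) and (\ref{allow}) give
\begin{equation}
\Gamma+0.93\,\Gamma'<0.67\ {\rm keV},\qquad |g|<4.4\times10^{-3}.
\label{limit}
\end{equation}
The VMD couplings $g=0.058$ and $g'=0.029$ \cite{jpac1} correspond to $\Gamma=118$ keV and $\Gamma'=30$ keV. They give 146 keV for the same combination.

The gluon at large $x$ is poorly known, so we also give two limits that need no fitted shape. First, if $xg(x)$ is merely nonincreasing, Chebyshev's integral inequality gives $a_g(N)\le A/(N-1)$. Second, positivity and the momentum sum rule alone give $a_g(N)+a_q(N)\le1$ at $\mu_0$. Equation~(\ref{LO}) is then largest for $a_g=1$, where $I_4^{(0)}=D_4E_{gg}+R_4E_{qg}=7.0\times10^{-4}$. Table~\ref{t2} shows that the VMD value violates the sum rule in every case. The conflict does not depend on using a high moment.

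\begin{table}[h]
\caption{Upper limits on $\Gamma+0.93\,\Gamma'$, all including the factor of two in Eq.~(\ref{allow}).}
\label{t2}
\begin{tabular}{lccc}
\hline\hline
Input at 2 GeV & $N$ & Limit (keV) & 146 keV/limit\\ \hline
Momentum sum rule only & 4 & 63 & 2.3\\
$xg$ nonincreasing, $A=0.5$ & 6 & 7.0 & 21\\
Hard set & 4 & 3.5 & 41\\
Hard set & 6 & 1.1 & 130\\
Hard set & 8 & 0.67 & 220\\
Central set & 8 & 0.28 & 510\\
\hline\hline
\end{tabular}
\end{table}

VMD does not fix the relative signs of the $\Upsilon(1S,2S,3S)$ terms. With the parameters of Ref.~\cite{wang}, their contributions to $g$ are 0.0039, 0.0165 and 0.0372. The most destructive choice of signs leaves $|g|=0.017$, and $g^2$ then still exceeds the limit by a factor of 15. Higher states and the continuum must cancel most of the three-pole sum.

We now turn to cross sections. With the form factors and Regge factor of Ref.~\cite{wang}, Eq.~(\ref{ope}) at $W=22$ GeV gives
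\begin{equation}
\sigma_Z=304\,g^2\ {\rm nb}\times\int dt\,\frac{-t\,G^2}{(t-m_\pi^2)^2}\simeq50\,g^2\ {\rm nb},
\end{equation}
where Simpson's rule gives 0.166 for the integral. The published 0.09 nb is reproduced within 10\% if the three $\Upsilon$ terms are added in quadrature, $g^2=1.67\times10^{-3}$. We rescale from this value, which yields weaker limits than rescaling from the coherent sum. Equation~(\ref{limit}) then lowers every $Z_b(10610)$ rate of Ref.~\cite{wang} by a factor of at least 88. In that model,
\begin{equation}
\sigma(\gamma p\to Z_b(10610)\,n)<1\ {\rm pb}\qquad\mbox{at the peak.}
\end{equation}
The $Z_b(10610)$ rates of Refs.~\cite{jpac1,jpac2,paryev} are also proportional to $g^2$. They must be lowered by a factor of at least 170.

For an arbitrary mechanism we use Eq.~(\ref{main}) with the full photon. If the moments $a_j$ of the fracture function do not exceed those of the hard set, then
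\begin{equation}
\sigma_Z(W)\le68\ {\rm pb}\times\xi\int dt\,f(\xi,t).
\label{any}
\end{equation}
For $f$ we take the flux used by H1 to analyze leading-neutron data \cite{h1}. It has the form of Eq.~(\ref{ope}) with $g_{\pi NN}^2/4\pi=13.6$, $G^2=\exp[-R^2(m_\pi^2-t)/\xi]$ and $R=0.93$ GeV$^{-1}$. In terms of the exponential integrals ${\rm E}_k$,
\begin{equation}
\int dt\,f=2.16\,\xi\Big[{\rm E}_1(\zeta)-\frac{m_\pi^2}{u_0}{\rm E}_2(\zeta)\Big],\qquad
u_0=m_\pi^2+\frac{\xi^2m_p^2}{1-\xi},\qquad \zeta=\frac{R^2u_0}{\xi}.
\end{equation}

At $W=15$, 22 and 30 GeV this gives $\xi\int dt\,f=0.165$, 0.092 and 0.026. The limits are 11, 6.3 and 1.8 pb. They should be compared with 2.9 nb at 15 GeV \cite{jpac1,paryev} and 90 pb at 22 GeV \cite{wang}. The limit at 22 GeV is weaker than 1 pb mainly because the H1 flux is more than four times that of Ref.~\cite{wang}. Both $f$ and $a_j$ can be measured in tagged inclusive scattering, with no reference to the $Z_b$.

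\subsection{$Z_b$ production in EICs and UPCs}

Table~\ref{t3} uses the beam energies and luminosities of Ref.~\cite{wang}. We set $Q^2_{\max}=1$ GeV$^2$ and $b_{\min}=7$ fm. This radius is slightly small and so overestimates the nuclear flux. The H1 form gives $\int d\xi\,dt\,f=0.20$, and Eq.~(\ref{coll}) becomes $\sigma\le13.7\ {\rm pb}\times\Phi_0$.

The cleanest decay chain is $Z_b\to\Upsilon(1S,2S,3S)\pi$ followed by $\Upsilon\to e^+e^-$ or $\mu^+\mu^-$. Its total branching fraction is $2.6\times10^{-3}$ \cite{pdg}. For 10 fb$^{-1}$ at the EIC, the Regge model can give at most about two such events before detector losses. An arbitrary mechanism can give at most about twenty.

\begin{table}[h]
\caption{Exclusive $Z_b(10610)\,n$ production. Limit A is the model of Ref.~\cite{wang} with the coupling bounded by Eq.~(\ref{limit}). Limit B is Eq.~(\ref{coll}). Events are counted in the $\ell^+\ell^-\pi$ channel with unit efficiency.}
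\label{t3}
\begin{tabular}{lccccc}
\hline\hline
 & EIC & LHeC & FCC & $p$Au RHIC & $p$Pb LHC\\ \hline
$S$ (GeV$^2$) & $1.98\times10^4$ & $1.68\times10^6$ & $1.2\times10^7$ & $4\times10^4$ & $7.8\times10^7$\\
Luminosity & 10 fb$^{-1}$ & 10 fb$^{-1}$ & 150 fb$^{-1}$ & 4.5 pb$^{-1}$ & 2 pb$^{-1}$\\
$\Phi_0$ & 0.059 & 0.080 & 0.089 & 58 & 300\\ \hline
Ref.~\cite{wang} (pb) & 6.2 & 8.5 & 9.8 & 2000 & 30000\\
Limit A (pb) & 0.070 & 0.096 & 0.11 & 23 & 340\\
Limit B (pb) & 0.81 & 1.1 & 1.2 & 790 & 4100\\ \hline
Events, A & 1.8 & 2.5 & 43 & 0.3 & 1.7\\
Events, B & 21 & 28 & 470 & 9 & 21\\
\hline\hline
\end{tabular}
\end{table}

These limits do not constrain the diffractive process $\gamma p\to\Upsilon(10860)p\to Z_b\pi p$, which can be estimated from data. At fixed gluon density, diffractive production of a vector state $V$ scales as $\Gamma_{ee}/M_V^5$ \cite{ryskin}. Belle measured a visible cross section $\sigma_{ee}=11.2$ pb for $[B\bar B^*+{\rm c.c.}]^\pm\pi^\mp$, dominated by the $Z_b(10610)$ \cite{garmash}. Taking this as the peak value gives $\Gamma_{ee}{\cal B}=\sigma_{ee}M_V^2\Gamma_V/12\pi\simeq3$ eV.

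The $Z_b\pi p$ rate is then about $10^{-3}$ of the $\Upsilon(1S)p$ rate \cite{zeus}, or 0.2 pb at $W=100$ GeV. This is only an order-of-magnitude estimate. It nevertheless exceeds the 0.06 pb that Eq.~(\ref{any}) allows at that energy, even with $G=1$ for $|t|<1$ GeV$^2$.

\section{Summary and discussions}

We have derived an upper limit on $d\sigma/dt$ for $\gamma p\to Z_bn$, Eq.~(\ref{main}), from positivity and QCD factorization at fixed neutron momentum. It is independent of the structure of the $Z_b$ and of the exchange mechanism. Its pion-pole form limits the two radiative widths together to about 0.7 keV, some 200 times below the VMD value. The published $Z_b(10610)$ rates based on VMD are therefore too large by about two orders of magnitude or more.

These results are upper limits. The true rates may be much smaller, since open-bottom states also contribute to the moments. The numerical values depend on the gluon at large $x$, as Table~\ref{t2} shows, and on the allowance in Eq.~(\ref{allow}). The real-photon limit of the exact next-to-leading-order moments \cite{kms} could replace our estimate of the radiative corrections. For the $Z_c(3900)$ the same inequality only reaches the level of the VMD coupling, so we draw no conclusion for charm.

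A null result in the $Z_bn$ channel at the previously predicted sensitivity is expected in QCD. It would not be evidence that the $Z_b$ peaks are kinematic effects. At high $W$, the diffractive $Z_b\pi p$ final state appears to be the better exclusive channel.

\end{document}
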